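\documentclass[reqno,11pt,centertags]{amsart}
\usepackage[letterpaper,margin=1.4in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[final]{hyperref}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\dott}{\,\cdot\,}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Essential Self-Adjointness via Modulus and Phase]{Essential Self-Adjointness of Homogeneous Half-Line Differential Operators via Modulus and Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, elementary proof of the theorem of Gesztesy, Hunziker, and Teschl that determines, for all $n \in \bbN$ and $c \in \bbR$, the deficiency indices in $L^2((0,\infty);dx)$ of
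\[
\tau_{2n}(c) = (-1)^n \frac{d^{2n}}{dx^{2n}} + \frac{c}{x^{2n}}, \quad x > 0,
\]
on the domain $C_0^{\infty}((0,\infty))$. In particular, essential self-adjointness holds precisely for $c$ in a half-line $[c_n,\infty)$. The relevant roots of the indicial polynomial are counted by monotonicity and the intermediate value theorem alone. The proof also gives the formula
\[
c_n = \prod_{j=1}^{2n} \big[t^2 + (j - \tfrac12)^2\big]^{1/2}, \, \text{ where } \,
\sum_{j=1}^{2n} \arctan\bigg(\frac{t}{j - \frac12}\bigg) = (n-1)\pi,
\]
from which the conjectured asymptotics $c_n \sim (2n^2/\pi)^{2n}$ follow in a few lines.
\end{abstract}

\maketitle

{\scriptsize{\tableofcontents}}
\normalsize

\section{Introduction} \label{s1}

For $n \in \bbN$ and $c \in \bbR$, let
\begin{equation}
\tau_{2n}(c) = (-1)^n \frac{d^{2n}}{dx^{2n}} + \frac{c}{x^{2n}}, \quad x \in (0,\infty),
\end{equation}
and let $T_{2n,min}(c)$ be the closure of $\tau_{2n}(c)|_{C_0^{\infty}((0,\infty))}$ in $L^2((0,\infty);dx)$. This note is concerned with the following question:
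\begin{equation}
\text{\it How do the deficiency indices of $T_{2n,min}(c)$ depend on $c$?}  \label{1.2}
\end{equation}

For $n=1$ the answer is classical: they equal $0$ if $c \geq 3/4$ and $1$ otherwise (see, e.g., \cite[Theorem~X.10]{RS75}). For general $n$, question \eqref{1.2} was settled by Gesztesy, Hunziker, and Teschl \cite[Theorem~4.5, Corollary~4.6]{GHT25}. They showed that the indices jump at exactly $n$ values of $c$, identified these values as the zeros of a Hurwitz determinant, and computed the indices at and between the jumps. In particular, they proved that
\begin{align}
\begin{split}
& \text{\it there is a constant $c_n \geq (4n-1)!!\big/2^{2n}$ such that} \\
& \quad \text{\it $T_{2n,min}(c)$ is self-adjoint if and only if $c \geq c_n$.}  \label{1.3}
\end{split}
\end{align}
Our purpose is to give a simpler proof of their complete result, which appears below as Theorem~\ref{t3.3} and Corollary~\ref{c3.4}.

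As in \cite{GHT25}, the problem is first reduced to counting the roots of the indicial polynomial
\begin{equation}
D_{2n}(z;c) = z(z-1)\cdots(z-2n+1) + (-1)^n c, \quad z \in \bbC,  \label{1.4}
\end{equation}
in the half-plane $\Re(z) \leq -1/2$. In \cite{GHT25} this reduction rests on the Fuchs--Frobenius theory, and the count is obtained by following all $2n$ roots as $c$ runs through $\bbR$. The Grace--Heawood theorem limits the number of roots on a vertical line, Rouch\'e's theorem locates the roots as $c \to \pm\infty$, Orlando's formula bounds the number of values of $c$ at which a root meets the line $\Re(z) = -1/2$, and a further result from the literature excludes such values near $c=0$. A counting argument, split according to the parity of $n$, then matches roots with crossings. We know of no other proof for general $n$. The subsequent work of Gesztesy and Hunziker \cite{GH24} on polyharmonic operators again relies on Hurwitz determinants and Orlando's formula.

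Here $c$ stays fixed and no root is followed. The roots to be counted lie on the level set $|D_{2n}(z;0)| = |c|$, and the whole argument is the observation that
\begin{align}
\begin{split}
& \text{\it in the half-plane $\Re(z) \leq -1/2$ this level set is at most one arc,} \\
& \quad \text{\it along which the phase of $D_{2n}(\dott;0)$ is strictly monotone.}  \label{1.5}
\end{split}
\end{align}
The number of roots can therefore be read off from the phase at the two ends of the arc. None of the tools listed above is needed, and neither the parity of $n$ nor the borderline values of $c$ require separate treatment. The Hurwitz determinant plays no role in the proof of \eqref{1.3}. It enters only because Theorem~\ref{t3.3}\,$(c)$ mentions it, and it is handled by writing down a null vector. The Fuchs--Frobenius theory is replaced by a Neumann series.

The ingredients have a long history. Splitting a polynomial equation with a real parameter into a condition on the modulus and a condition on the phase is the starting point of Evans' root locus method \cite{Ev50}, and counting roots in a half-plane from the phase on its boundary is the idea of Nyquist's criterion \cite{Ny32}. For polynomials $\prod_j (w+a_j) + b$ with $a_j > 0$, the first crossing of the imaginary axis is located by a sum of arctangents in the derivation of the secant condition for cyclic feedback systems, see \cite{Th91}, \cite{TO78}. Our contribution is to bring this point of view, in the form \eqref{1.5}, to bear on \eqref{1.2}.

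Section~\ref{s2} carries out the reduction to \eqref{1.4}. It quotes the textbook facts (I) and (II) on deficiency indices, which are also used in \cite{GHT25}. No result proved in \cite{GHT25} is used anywhere. Section~\ref{s3} contains the root count and the main theorem. Appendix~\ref{sA}, which is not needed for the main theorem, uses our formula for $c_n$ to prove \cite[Conjecture~A.2]{GHT25}.

We keep the notation of \cite{GHT25} where possible, and we cite its statements by their numbers in the arXiv version. Roots are counted with multiplicity, $n_{\pm}(T)$ are the deficiency indices of a symmetric operator $T$, and $\arctan$ takes values in $(-\pi/2,\pi/2)$.

\section{The Deficiency Indices of $T_{2n,min}(c)$ and the Indicial Polynomial} \label{s2}

In this section we express $n_{\pm}(T_{2n,min}(c))$ in terms of the roots of $D_{2n}(\dott;c)$. With $\vartheta = x\, d/dx$ one has $x^{2n} d^{2n}/dx^{2n} = \vartheta(\vartheta-1)\cdots(\vartheta-2n+1)$, and hence
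\begin{equation}
\tau_{2n}(c) = (-1)^n x^{-2n} D_{2n}(\vartheta;c).  \label{2.1}
\end{equation}

\begin{lemma} \label{l2.1}
Let $c \in \bbR$, $\mu \in \bbC$, and $d \in (0,\infty)$. The dimension of the space of solutions of $\tau_{2n}(c) y = \mu y$ in $L^2((0,d);dx)$ equals the number of roots of $D_{2n}(\dott;c)$ with real part $> -1/2$.
\end{lemma}
\begin{proof}
First let $\mu = 0$. By \eqref{2.1}, the space of all solutions is the direct sum, over the distinct roots $\alpha$ of $D_{2n}(\dott;c)$, of the generalized eigenspaces
\[
E_{\alpha} = \{x^{\alpha} Q(\ln(x)) \,|\, Q \text{ a polynomial of degree less than the multiplicity of } \alpha\}
\]
of $\vartheta$. The subspace $V$ of solutions that are square integrable near $0$ is finite-dimensional and invariant under dilations, and therefore under their generator $\vartheta$. Thus $V = \bigoplus_{\alpha} (V \cap E_{\alpha})$. A nonzero element of $E_{\alpha}$ belongs to $V$ if and only if $\Re(\alpha) > -1/2$, which proves the claim for $\mu = 0$.

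Now let $\mu \in \bbC$. Solutions extend smoothly to $(0,\infty)$, so the dimension does not depend on $d$ and we may assume $|\mu| d^{2n} < 1$. If $\alpha_1,\dots,\alpha_{2n}$ are the roots of $D_{2n}(\dott;c)$ in any order and $\beta_j = \alpha_j - j + 1$, then \eqref{2.1} reads
\[
\tau_{2n}(c) = (-1)^n \sigma_{2n} \cdots \sigma_1, \quad
\sigma_j = x^{-j} (\vartheta - \alpha_j) x^{j-1} = \frac{d}{dx} - \frac{\beta_j}{x}.
\]
For $f \in L^2((0,d);dx)$ set
\begin{equation}
(K_j f)(x) = \int_{x_j}^x du \, (x/u)^{\beta_j} f(u), \quad
x_j = \begin{cases} 0, & \Re(\beta_j) \leq 0, \\ d, & \Re(\beta_j) > 0. \end{cases}  \label{2.2}
\end{equation}
Then $\sigma_j K_j f = f$. Since $|(x/u)^{\beta_j}| \leq 1$ on the range of integration, $\|K_j\| \leq d$ in $L^2((0,d);dx)$. Hence $K = (-1)^n K_1 \cdots K_{2n}$ satisfies $\|\mu K\| < 1$ and $\tau_{2n}(c) K f = f$, so that
\[
\tau_{2n}(c) (I - \mu K) y = (\tau_{2n}(c) - \mu) y, \quad y \in L^2((0,d);dx).
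\]
(Derivatives are taken in the sense of distributions on $(0,d)$; distributional solutions of these equations are smooth.) The invertible operator $I - \mu K$ therefore maps the $L^2$-solutions for the parameter $\mu$ onto those for the parameter $0$.
\end{proof}

We denote the dimension in Lemma~\ref{l2.1} by $\#\big(\tau_{2n}(c)|_{(0,d)}\big)$. To pass to deficiency indices, let $\tau = (-1)^n d^{2n}/dx^{2n} + q$ with real-valued $q \in C^{\infty}((0,\infty))$. Let $N_0$ and $N_{\infty}$ be the dimensions of the spaces of solutions of $\tau y = i y$ in $L^2((0,d);dx)$ and in $L^2((d,\infty);dx)$, respectively. We use two standard facts.

\begin{itemize}
\item[(I)] Both deficiency indices of $\tau|_{C_0^{\infty}((0,\infty))}$ equal $N_0 + N_{\infty} - 2n$. This is Kodaira's formula, see \cite[Corollary~XIII.2.26]{DS88}, \cite[Sect.~17.5]{Na68}.
\item[(II)] If $q$ is bounded on $(d,\infty)$, then $N_{\infty} = n$. For $q=0$ this is seen from the exponential solutions, and bounded symmetric perturbations preserve deficiency indices, see \cite[Sect.~14.7]{Na68}.
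\end{itemize}
Taking $q(x) = c x^{-2n}$, we recover the relation (cf.\ \cite[Theorem~3.2]{GHT25})
\begin{equation}
n_{\pm}(T_{2n,min}(c)) = \#\big(\tau_{2n}(c)|_{(0,d)}\big) - n.  \label{2.3}
\end{equation}

\begin{remark} \label{r2.2}
Both devices in the proof of Lemma~\ref{l2.1} are familiar. The endpoints in \eqref{2.2} are chosen as in the proof of Levinson's asymptotic theorem \cite[Sect.~3.8]{CL55}. The generalized eigenspaces of the generator of dilations are used systematically in the extension theory of scaling invariant operators, see Krainer \cite{Kr22}.
\hfill $\diamond$
\end{remark}

\section{The Roots of $D_{2n}(\dott;c)$ in the Half-Plane $\Re(z) \leq -1/2$} \label{s3}

We start by defining the values of $c$ at which the count will jump. The substitution $z = -(1/2) - w$ turns $\Re(z) \leq -1/2$ into $\Re(w) \geq 0$, and
\begin{equation}
D_{2n}(-(1/2) - w;c) = P(w) + (-1)^n c, \quad P(w) = \prod_{j=1}^{2n} (w + a_j), \quad a_j = j - \frac12.  \label{3.1}
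\end{equation}
For $s \geq 0$ and $t \in \bbR$ one has $P(s+it) = R(s,t) e^{i \Theta(s,t)}$, where
\begin{equation}
R(s,t) = \prod_{j=1}^{2n} \big[(s+a_j)^2 + t^2\big]^{1/2}, \quad
\Theta(s,t) = \sum_{j=1}^{2n} \arctan\bigg(\frac{t}{s+a_j}\bigg).  \label{3.2}
\end{equation}
The modulus $R$ increases strictly to $\infty$ in each of the variables $s$ and $|t|$, and $\Theta(0,\dott)$ is an increasing bijection of $[0,\infty)$ onto $[0,n\pi)$. For $0 \leq m \leq n-1$ we may thus define $t_m \geq 0$ and $\gamma_m \in \bbR$ by
\begin{equation}
\Theta(0,t_m) = m\pi, \quad \gamma_m = (-1)^{n-1} P(i t_m) = (-1)^{n-1-m} R(0,t_m).  \label{3.3}
\end{equation}
The $\gamma_m$ alternate in sign, and $0 = t_0 < t_1 < \dots < t_{n-1}$ implies
\begin{equation}
\frac{(4n-1)!!}{2^{2n}} = |\gamma_0| < |\gamma_1| < \dots < |\gamma_{n-1}| = \gamma_{n-1}.  \label{3.4}
\end{equation}

The following lemma is the core of the proof.

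\begin{lemma} \label{l3.1}
For $c \in \bbR$, the number of roots of $D_{2n}(\dott;c)$ with real part $\leq -1/2$ equals the number of elements of
\begin{equation}
S(c) = \{m \in \bbZ \,|\, |m| \leq n-1, \; c/\gamma_{|m|} \geq 1\}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{3.1} we have to count the solutions $w = s+it$, $s \geq 0$, of
\begin{equation}
P(w) = (-1)^{n-1} c.  \label{3.6}
\end{equation}
All of them are simple, because $P'(w)/P(w) = \sum_j (w+a_j)^{-1}$ has positive real part. If $|c| < R(0,0) = |\gamma_0|$, there are none, and $S(c)$ is empty.

Otherwise, define $t_* \geq 0$ by $R(0,t_*) = |c|$. The equation $R(s,t) = |c|$ has no solution $s \geq 0$ if $|t| > t_*$, and exactly one, $s = s(t)$, if $|t| \leq t_*$. The function $s(\dott)$ is even, decreases on $[0,t_*]$ to $s(t_*) = 0$, and is continuous since its graph is compact. Each quotient $t/(s(t)+a_j)$ is therefore odd, continuous, and strictly increasing. Consequently,
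\[
t \mapsto \Theta(s(t),t) \, \text{ is a bijection of $[-t_*,t_*]$ onto $[-\Theta(0,t_*),\Theta(0,t_*)]$.}
\]
Since $P(s(t)+it) = |c| e^{i\Theta(s(t),t)}$, the solutions of \eqref{3.6} correspond one-to-one to the integers $m$ with
\[
|m| \pi \leq \Theta(0,t_*) \, \text{ and } \, (-1)^m |c| = (-1)^{n-1} c.
\]
The first condition says that $|m| \leq n-1$ and $t_{|m|} \leq t_*$, that is, $|\gamma_{|m|}| \leq |c|$. The second says that $c$ and $\gamma_{|m|}$ have the same sign.
\end{proof}

This already yields \eqref{1.3}, with $c_n = \gamma_{n-1}$. To obtain the algebraic description of the jumps given in \cite{GHT25} as well, write
\begin{equation}
D_{2n}(z - (1/2);c) = P(-z) + (-1)^n c = \sum_{\ell=0}^{2n} b_{\ell} z^{\ell},  \label{3.7}
\end{equation}
and put $b_{\ell} = 0$ for all other $\ell \in \bbZ$. Here $b_0 = P(0) + (-1)^n c$, the other coefficients are rational numbers independent of $c$, and $b_{2n-1} = -\sum_j a_j = -2n^2$. The polynomial $h_{n-1}$ of \cite{GHT25} is the leading principal minor of order $2n-1$ of the Hurwitz matrix of \eqref{3.7}, that is,
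\begin{equation}
h_{n-1}(c) = \det\big((b_{2n+p-2q})_{1 \leq p,q \leq 2n-1}\big).  \label{3.8}
\end{equation}
Its coefficients are evidently rational.

\begin{lemma} \label{l3.2}
The polynomial $h_{n-1}$ has degree $n-1$, and its roots are $\gamma_1,\dots,\gamma_{n-1}$.
\end{lemma}
\begin{proof}
In \eqref{3.8} the entry $b_0$ occurs exactly at the positions $(p,q) = (2k,n+k)$, $1 \leq k \leq n-1$. Deleting these rows and columns leaves a triangular $n \times n$ matrix with diagonal entries $b_{2n-1}$. Hence $h_{n-1}$ has degree $n-1$ and leading coefficient $\pm(2n^2)^n$.

Let $c = \gamma_m$ and $\zeta = i t_m \neq 0$, where $1 \leq m \leq n-1$. By \eqref{3.3} and complex conjugation, both $\zeta$ and $-\zeta$ are roots of \eqref{3.7}, so the even and the odd part of \eqref{3.7} vanish at $\zeta$. For fixed $p$ and $1 \leq q \leq 2n-1$, the index $2n+p-2q$ takes every value in $\{0,\dots,2n\}$ that has the parity of $p$. Thus,
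\[
\sum_{q=1}^{2n-1} b_{2n+p-2q} \, \zeta^{-2q} = \zeta^{-2n-p} \sum_{\ell \equiv p \, (\mathrm{mod}\, 2)} b_{\ell} \zeta^{\ell} = 0, \quad 1 \leq p \leq 2n-1,
\]
and so $h_{n-1}(\gamma_m) = 0$. These $n-1$ roots are distinct by \eqref{3.4}.
\end{proof}

We can now prove the main theorem. The conventions $c_n^{(0)} = -\infty$ and $c_n^{(n+1)} = +\infty$ allow us to state the five cases of \cite[Theorem~4.5\,$(i)$]{GHT25}, together with the case $n=1$, in a single formula.

\begin{theorem}[Gesztesy, Hunziker, and Teschl \cite{GHT25}] \label{t3.3}
Let $n \in \bbN$. There are real numbers $c_n^{(1)} < \dots < c_n^{(n)}$ with the following properties.
\begin{itemize}
\item[$(a)$] For $c \in \bbR$ and $d \in (0,\infty)$,
\[
\#\big(\tau_{2n}(c)|_{(0,d)}\big) = \begin{cases}
n + 2(n-k), & c_n^{(k)} \leq c < c_n^{(k+1)}, \;\; \lfloor n/2 \rfloor < k \leq n, \\[1mm]
2n, & c_n^{(k)} < c < c_n^{(k+1)}, \;\; k = \lfloor n/2 \rfloor, \\[1mm]
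n + 2k + 1, & c_n^{(k)} < c \leq c_n^{(k+1)}, \;\; 0 \leq k < \lfloor n/2 \rfloor.
\end{cases}
\]
\item[$(b)$] One has $c_n^{(\lceil n/2 \rceil)} = (-1)^{n-1} (4n-1)!!\big/2^{2n}$.
\item[$(c)$] The numbers $c_n^{(k)}$, $1 \leq k \leq n$, $k \neq \lceil n/2 \rceil$, are the roots of $h_{n-1}$, which has degree $n-1$ and rational coefficients. Moreover,\footnote{The arXiv version of \cite{GHT25} has the misprint $(2/e)^n$ for $(2/e)^{2n}$ in this formula.}
\begin{equation}
c_n^{(n)} \geq \frac{(4n-1)!!}{2^{2n}} \underset{n \to \infty}{=} 2^{1/2} (2/e)^{2n} n^{2n} [1 + O(1/n)].  \label{3.9}
\end{equation}
\end{itemize}
\end{theorem}
\begin{proof}
Let the $c_n^{(k)}$ be the numbers $\gamma_0,\dots,\gamma_{n-1}$ in increasing order. By \eqref{3.3} and \eqref{3.4},
\begin{equation}
c_n^{(k)} = \begin{cases} \gamma_{n-2k} < 0, & 1 \leq k \leq \lfloor n/2 \rfloor, \\
\gamma_{2k-n-1} > 0, & \lfloor n/2 \rfloor < k \leq n. \end{cases}  \label{3.10}
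\end{equation}

$(a)$ Lemmas \ref{l2.1} and \ref{l3.1} give $\#\big(\tau_{2n}(c)|_{(0,d)}\big) = 2n - |S(c)|$. In the second case of $(a)$, $S(c)$ is empty. In the other two, $S(c) = \{-M,-M+2,\dots,M\}$, where by \eqref{3.10}, $M = 2k-n-1$ in the first case and $M = n-2k-2$ in the third. This set has $M+1$ elements, which yields the stated values.

$(b)$ By \eqref{3.10}, $c_n^{(\lceil n/2 \rceil)} = \gamma_0 = (-1)^{n-1} P(0)$.

$(c)$ The first assertion is Lemma~\ref{l3.2}, and the inequality in \eqref{3.9} is contained in \eqref{3.4}. The asymptotic relation is Stirling's formula for $P(0) = \Gamma(2n + (1/2))/\Gamma(1/2)$.
\end{proof}

\begin{corollary} \label{c3.4}
Let $n \in \bbN$ and $c \in \bbR$. Then $\tau_{2n}(c)|_{C_0^{\infty}((0,\infty))}$ is essentially self-adjoint in $L^2((0,\infty);dx)$ if and only if $c \geq c_n$, where
\begin{equation}
c_n = c_n^{(n)} = \prod_{j=1}^{2n} \big(t_{n-1}^2 + a_j^2\big)^{1/2} \geq \frac{(4n-1)!!}{2^{2n}}.  \label{3.11}
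\end{equation}
As $c$ varies, $n_{\pm}(T_{2n,min}(c))$ takes each of the values $0,1,\dots,n$.
\end{corollary}
\begin{proof}
By \eqref{2.3} and Theorem~\ref{t3.3}\,$(a)$, the deficiency indices vanish exactly for $c \geq c_n^{(n)} = \gamma_{n-1}$. In general they equal $n - |S(c)|$, which is $n$ for $c=0$ and $n-1-m$ for $c = \gamma_m$, $0 \leq m \leq n-1$.
\end{proof}

\begin{example} \label{e3.5}
The $t_m$ are the nonnegative zeros of $t \mapsto \Im(P(it))$. For $n=1$ one has $t_0 = 0$ and $c_1 = (1/2)(3/2) = 3/4$. For $n=2$ one has $\Im(P(it)) = 22t - 8t^3$, so $t_1^2 = 11/4$ and
\[
c_2 = (3 \cdot 5 \cdot 9 \cdot 15)^{1/2} = 45.
\]
For $n=3$ one has $\Im(P(it)) = 18 t^5 - 435 t^3 + (4881/8) t$, so
\[
t_2^2 = \big(145 + 4\sqrt{1009}\,\big)\big/12, \quad c_3 = P(it_2) = 2240 \big(214 + 7\sqrt{1009}\,\big)\big/27.
\]
These values agree with those in \cite{GHT25}.
\end{example}

\begin{remark} \label{r3.6}
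The proof of Lemma~\ref{l3.1} uses only that the $a_j$ are positive, that is, that for $c=0$ all indicial roots are real and exceed $-1/2$. This fails for the radial part of $(-\Delta)^5 + c|x|^{-10}$ in $\bbR^{20}$. For that operator it is shown in \cite{GH24} that the values of $c$ giving essential self-adjointness do not form a half-line.
\hfill $\diamond$
\end{remark}

\appendix
\section{The Asymptotic Behavior of $c_n$} \label{sA}

The relation $c_n \sim (2n^2/\pi)^{2n}$ is stated in \cite[Conjecture~A.2]{GHT25}, supported by a heuristic argument and numerical data. It follows quickly from \eqref{3.11}.

\begin{theorem} \label{tA.1}
One has
\begin{equation}
c_n \underset{n \to \infty}{=} \big(2n^2/\pi\big)^{2n} [1 + O(1/n)].
\end{equation}
\end{theorem}
\begin{proof}
Let $n \geq 3$ and $t = t_{n-1} > 0$. Since $\arctan(t/a_j) = (\pi/2) - \arctan(a_j/t)$, the equation $\Theta(0,t) = (n-1)\pi$ becomes
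\begin{equation}
\sum_{j=1}^{2n} \arctan(a_j/t) = \pi.  \label{A.2}
\end{equation}
Exactly $n$ of the $a_j$ exceed $n$, so $\arctan(n/t) < \pi/n$. Hence $a_j/t < 2n/t < 2\tan(\pi/n)$ for all $j$. It follows that, uniformly in $j$,
\[
\arctan(a_j/t) = (a_j/t) \big[1 + O\big(n^{-2}\big)\big], \quad
\big(t^2 + a_j^2\big)^{1/2} = t \big[1 + O\big(n^{-2}\big)\big].
\]
The first relation, \eqref{A.2}, and $\sum_j a_j = 2n^2$ give $t = (2n^2/\pi) [1 + O(n^{-2})]$. By the second, each of the $2n$ factors in \eqref{3.11} then equals $(2n^2/\pi) [1 + O(n^{-2})]$, uniformly in $j$. Multiplying them completes the proof.
\end{proof}

\end{document}
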